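\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rs}{\mathscr R_\varepsilon}
\newcommand{\er}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

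\title{Global Persistence and Speed of Thin Helical Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 76B47; Secondary 35Q31, 35B35}
\keywords{3D Euler equation, helical vortex, vortex filament conjecture, cut-off law, symmetric decreasing rearrangement}

\begin{document}

\begin{abstract}
We study helically symmetric Euler flows in $\bR^3$ whose vorticity is initially concentrated in a tube of width $\eps$ around a helix, or around $m$ equally spaced helices. We prove that the vorticity stays concentrated for all time and that the helices rotate at the rate predicted by the binormal flow, whatever the shape of the core. For nearly round cores we also identify the next term in the speed: at every time, the angular velocity is given by the Biot--Savart integral with the cut-off of Crow and Moore--Saffman. The error is bounded by the initial rearrangement deficit plus $\eps^2|\ln\eps|^2$. Earlier results on this Cauchy problem covered bounded time intervals and gave the leading term only. The proof adapts a Lyapunov mechanism of Cao and Wang, with the conserved second moment in place of a potential well, and measures the position of the helix by a suitably corrected phase.
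\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Helical Euler flows and the motion of a helix}
Write points of $\bR^3$ as $(x,x_3)$ with $x\in\bR^2\simeq\mathbb C$. Let $R_\alpha$ be the rotation of $\bR^2$ by the angle $\alpha$, and set $\br x=(1+|x|^2)^{1/2}$. The integral curves of $\xi=(-x_2,x_1,1)$ are helices of pitch $2\pi$. We consider solutions of the incompressible Euler equation in $\bR^3$ with vorticity
\[
 \mathbf w(t,x,x_3)=\omega(t,R_{-x_3}x)\,\xi ,
\]
the velocity $\mathbf u$ being given by the Biot--Savart law. For such flows the Euler equation reduces to
\begin{equation}\label{eq:euler}
 \partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad
 \psi(x)=\int_{\bR^2}G(x,x')\omega(x')\dd x',
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$ and
\begin{equation}\label{eq:G}
 G(x,x')=\frac1{4\pi}\int_{\bR}\Bigl(\frac{1+x\cdot R_\alpha x'}{s_\alpha}-\frac1{\br\alpha}\Bigr)\dd\alpha,
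 \qquad s_\alpha^2=|x-R_\alpha x'|^2+\alpha^2 .
\end{equation}
The reduction is recalled in Section~\ref{sec:kernel}. The kernel is symmetric and invariant under simultaneous rotations.

For bounded, compactly supported data, \eqref{eq:euler} has a unique global weak solution $\omega_t$. It is transported by an area-preserving flow, and it conserves the \emph{energy} and the \emph{second moment}
\begin{equation}\label{eq:cons}
 \iint G(x,x')\omega_t(x)\omega_t(x')\dd x\dd x',\qquad \int|x|^2\omega_t\dd x .
\end{equation}
See Guo and Zhao \cite{GZ1}, and \cite{ET} for bounded cross-sections. Nonnegative solutions keep a compact support (Remark~\ref{rem:supp}).

Suppose that $\omega$ is concentrated in a region of size $\eps$ at distance $r$ from the origin, with unit circulation. Throughout the paper,
\[
 \ell:=\ln(1/\eps).
\]
The \emph{vortex filament conjecture} predicts that the corresponding helix moves along its binormal with speed $\ell/4\pi$ times its curvature. As a set, the helix then rotates about its axis with angular velocity $-\ell/(4\pi\br r)$. This determines its position only for times $o(1)$, because the next term in the angular velocity is of order one.

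That term is predicted by the \emph{cut-off law} \cite{Crow,MS}, \cite[Chapter~11]{Saffman}. One evaluates the Biot--Savart integral on the filament after deleting an arc of a specific length $c$ on each side of the evaluation point. For $m$ equally spaced helices of radius $r$, the angular velocity $u_\theta/r-u_3$ obtained in this way is
\begin{equation}\label{eq:Omega}
 \Omega_m(r,c)=\frac1{4\pi}\int_{|\alpha|>c/\br r}K(r,\alpha,0)\dd\alpha
 +\frac1{4\pi}\sum_{j=1}^{m-1}\int_{\bR}K\Bigl(r,\alpha,\frac{2\pi j}m\Bigr)\dd\alpha,
\end{equation}
where
\[
 K(r,\alpha,\vartheta)=\frac{(1-r^2)\bigl(1-\cos(\alpha+\vartheta)\bigr)-\alpha\sin(\alpha+\vartheta)}
 {\bigl[2r^2\bigl(1-\cos(\alpha+\vartheta)\bigr)+\alpha^2\bigr]^{3/2}} .
\]
Formulas of this type are in standard use for the tip vortices of rotors and propellers.

Two questions arise. Does a thin helical vortex remain thin, and obey the binormal law, for all time? Is its speed really given by \eqref{eq:Omega}? We answer both in the affirmative.

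\subsection{Main results}
Fix an integer $m\ge1$ and numbers $0<r_-<r_+$ and $M,R>0$. Unless stated otherwise, constants depend only on these parameters. We consider the initial data
\begin{equation}\label{eq:data}
 \begin{gathered}
 \omega_0(x)=\sum_{j=0}^{m-1}\zeta(R_{2\pi j/m}x),\qquad 0\le\zeta\le M\eps^{-2},\qquad\int\zeta\dd x=1,\\
 \operatorname{supp}\zeta\subset B_{R\eps}(x_\eps),\qquad r_-\le|x_\eps|\le r_+ .
 \end{gathered}
\end{equation}
Other pitches and circulations reduce to these by scaling and reflection. Set
\[
 r_0^2:=\frac1m\int|x|^2\omega_0\dd x,\qquad
 \Gamma(\Theta):=\{r_0e^{i(\Theta+2\pi j/m)}:0\le j<m\}.
\]
The set $\Gamma(\Theta)$ is the trace of $m$ helices on the plane $x_3=0$.

\begin{theorem}[Global persistence: arbitrary cores]\label{thm:one}
There are $C,\eps_0>0$ such that, if $\eps<\eps_0$ and $\omega_0$ satisfies \eqref{eq:data}, then there is $\Theta\in C^1(\bR)$ with $|\Theta(0)-\arg x_\eps|\le C\eps$ and
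\[
 \sup_{t\in\bR}\int\dist\bigl(x,\Gamma(\Theta(t))\bigr)\omega_t\dd x\le\frac C\ell,
 \qquad
 \sup_{t\in\bR}\Bigl|\Theta'(t)+\frac{\ell}{4\pi\br{r_0}}\Bigr|\le C .
\]
\end{theorem}

To describe the core, put
\[
 a_0:=\br{r_0},\qquad\lambda:=r_0/\sqrt{a_0},\qquad y_*:=r_0^2/(2\lambda).
\]
The \emph{profile} of $\omega_t$ is the function
\begin{equation}\label{eq:profile}
 f_t(y):=\omega_t(re^{i\theta}),\qquad r^2=r_0^2+2\lambda y_1,\qquad\theta=\Theta(t)+y_2/\lambda,
\end{equation}
on the half-strip $S:=\{y_1>-y_*,\ |y_2|<\pi\lambda/m\}$, extended by zero to $\bR^2$. This change of variables preserves area. To first order, $y/\sqrt{a_0}$ are Euclidean coordinates in the plane normal to the helix.

Let $f^*$ denote the symmetric decreasing rearrangement of $f$, and define
\[
 \Pc(f):=\iint\ln\frac1{|y-y'|}\,f(y)f(y')\dd y\dd y',\qquad \D(f):=\Pc(f^*)-\Pc(f).
\]
The \emph{deficit} $\D(f)$ is nonnegative by the Riesz inequality, and it vanishes when $f$ is a translate of $f^*$. The cut-off length of the vortex is
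\begin{equation}\label{eq:cut}
 c_\eps:=\frac{\sqrt e}{2\sqrt{a_0}}\,e^{-\Pc(f_0^*)} .
\end{equation}

\begin{theorem}[The cut-off law for all time]\label{thm:two}
In the setting of Theorem~\ref{thm:one}, let $\eta:=\D(f_0)+\eps^2\ell^2$. Then $\Theta$ can be chosen so that, for every $t\in\bR$,
\begin{gather}
 \bigl|\Theta'(t)-\Omega_m(r_0,c_\eps)\bigr|\le C\eta,\label{eq:main-speed}\\
 \int\dist\bigl(x,\Gamma(\Theta(t))\bigr)\omega_t\dd x\le C\Bigl(\eps+\frac\eta\ell\Bigr),
 \qquad
 \inf_{b\in\bR^2}\|f_t-f_0^*(\cdot-b)\|_1\le C\eta^{1/2}.\label{eq:main-shape}
\end{gather}
\end{theorem}

\begin{remark}
If $f_0$ is radially nonincreasing, then $\eta=\eps^2\ell^2$, and
\[
 \int\dist\bigl(x,\Gamma(\Theta(0)+t\,\Omega_m(r_0,c_\eps))\bigr)\omega_t\dd x\le C\bigl(\eps+\eps^2\ell^2|t|\bigr).
\]
So the explicit rigid rotation locates the vortex for all times $|t|\ll\eps^{-2}\ell^{-2}$. The profile need not be continuous, and no correction of the data is required.
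\end{remark}

\begin{remark}
A uniform core whose normal cross-section has radius $\delta_c$ corresponds to a disk of radius $\sqrt{a_0}\,\delta_c$ in the variable $y$. Then $\Pc(f_0^*)=\frac14-\ln(\sqrt{a_0}\,\delta_c)$, and $c_\eps=\frac12e^{1/4}\delta_c\approx0.642\,\delta_c$. This is the value used by Crow \cite{Crow} and by Moore and Saffman \cite{MS}.
\end{remark}

The theorems concern flows that keep the helical symmetry and, when $m\ge2$, the $m$-fold symmetry. They control the distribution of circulation, and do not exclude thin filaments far from the core.

\subsection{Relation to earlier work}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{The Cauchy problem for thin helices.}
Jerrard and Seis \cite{JS} derive the binormal flow for general filaments, on the assumption that the vorticity stays concentrated. In the helical class, Donati, Lacave and Miot \cite{DLM} prove concentration and the binormal law for several filaments in a bounded cross-section, on times of order $1/\ell$. Guo and Zhao \cite{GZ2} treat one helix in $\bR^3$ on bounded time intervals, with an $O(1)$ error in the angular velocity. To our knowledge this is the best previous result; see also the account in \cite{GJZ}. Theorem~\ref{thm:one} removes the restriction on time. Theorem~\ref{thm:two} reduces the error from $O(1)$ to $O(\eps^2\ell^2)$ for round cores.

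\item \emph{Steadily rotating helices and formal speed formulas.}
Special solutions concentrated near rotating helices are constructed in \cite{DDMW,CaoWan,AMY}, among other works. Our data need not be close to any of them. The order-one term in the speed has been computed by formal asymptotics in \cite{MS,Ricca,KO,BW}, and for several helices in \cite{Okulov}. We know of no earlier derivation of it from the Euler equation with error estimates.

\item \emph{Vortex rings.}
Benedetto, Caglioti and Marchioro \cite{BCM} combined energy and impulse to keep a ring concentrated. Guo, Jeong and Zhao \cite{GJZ} proved the leading-order motion of a ring for all time, and Abe and Woo \cite{AW} approach the Kelvin--Hicks formula through the energy--Casimir principle. The argument of \cite{GJZ} rests on a weighted axial moment whose derivative is tied to the energy. We use no such identity, and work with the expansion of $G$ near the diagonal.

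\item \emph{Lyapunov arguments based on the deficit.}
Our starting point is the work of Cao and Wang \cite{CW} on planar vortices near a minimum of the Robin function. They write a conserved quantity as the deficit plus a position energy, absorb the contribution of distant vorticity by a logarithmic tail bound, and conclude with a first-exit argument. We follow this scheme. Related uses of the deficit appear in \cite{CJY,Meyer}, and the underlying stability inequality is due to Yan and Yao \cite{YY}. In the present problem the domain is unbounded, the coefficient of the logarithm in $G$ grows at infinity, and the vortex moves at a speed of order $\ell$, which has to be computed up to a small error.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:quant} states the quantitative theorem and outlines its proof. Section~\ref{sec:kernel} analyzes the kernel. Sections~\ref{sec:tail} and~\ref{sec:energy} contain the estimates at a fixed time, and Section~\ref{sec:global} propagates them. Section~\ref{sec:disc} discusses sharpness and limitations. The appendix identifies the speed with \eqref{eq:Omega}.

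\section{Quantitative estimates and proof strategy}\label{sec:quant}

\subsection{Several functionals}
Let $r_0\in[r_-,r_+]$. The coordinates $y_1=(r^2-r_0^2)/(2\lambda)$ and $y_2=\lambda\theta$ preserve area and orientation. They identify $m$-fold symmetric functions of $x$ with functions on the half-cylinder
\[
 \Sigma:=(-y_*,\infty)\times\bigl(\bR/\tfrac{2\pi\lambda}m\mathbb Z\bigr).
\]
We write $a=a(y):=\br x$, $a':=a(y')$ and $a_1:=\lambda/a_0$. Thus $a_1=\partial_1a(0)$, and
\begin{equation}\label{eq:a}
 a_1y_1=\frac{a^2-a_0^2}{2a_0}.
\end{equation}
On $\Sigma$, equation \eqref{eq:euler} keeps its form, with
\[
 \psi(y)=\frac1{2\pi}\int_\Sigma\G(y,y')\omega(y')\dd y',\qquad
 \G(y,y'):=2\pi\sum_{j=0}^{m-1}G(x,R_{2\pi j/m}x').
\]
The kernel $\G$ is symmetric and invariant under simultaneous translations in $y_2$.

Fix $\chi_0\in C_c^\infty((-\frac12,\frac12))$ with $\chi_0=1$ on $[-\frac14,\frac14]$, and set
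\begin{equation}\label{eq:beta}
 \beta:=\frac\lambda{r_0^2}-\frac\lambda{2a_0^2},\qquad
 \chi(y_1):=(1+\beta y_1)\chi_0\Bigl(\frac{y_1}{y_*}\Bigr),\qquad
 \varphi(y):=\frac\lambda m\chi(y_1)\sin\frac{my_2}\lambda .
\end{equation}
We define the \emph{phase} $\Theta$ of $\omega$ by
\[
 Z(\omega):=\int_\Sigma\chi(y_1)e^{imy_2/\lambda}\omega\dd y=|Z(\omega)|\,e^{im\Theta},
\]
whenever $Z(\omega)\neq0$. Along a solution, $\Theta(t)$ is chosen continuously, and $f_t$ is given by \eqref{eq:profile}. If $\int\omega_0\dd x=m$ and $\int|x|^2\omega_0\dd x=mr_0^2$, then $f=f_t$ is \emph{centered}, in the sense that
\begin{equation}\label{eq:centered}
 \int y_1f\dd y=\int\varphi f\dd y=0 .
\end{equation}
The first identity is the conservation of the second moment. The second is the definition of $\Theta$.

Let $\Rs$ be the set of compactly supported functions $f$ on $\bR^2$ with
\[
 0\le f\le M\eps^{-2},\qquad\int f\dd y=1,\qquad|\{f>0\}|\le\pi R^2\eps^2 .
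\]
For a small $\rho>0$, to be fixed later, put $B:=B_\rho(0)$ and
\[
 T(f):=\int_{S\setminus B}a^2f\dd y,\qquad \X(f):=\D(f)+\ell\,T(f).
\]

\subsection{Quantitative estimates}
The following statement allows the initial vorticity to have a tail.

\begin{theorem}[Quantitative estimates]\label{thm:main}
There are $\rho,\delta_0,\eps_0,C>0$ with the following property. Let $\eps<\eps_0$, and let $\omega_0\ge0$ be bounded, compactly supported and $m$-fold symmetric, with
\[
 \int\omega_0\dd x=m,\qquad\int|x|^2\omega_0\dd x=mr_0^2,\qquad r_0\in[r_-,r_+].
\]
Assume that $Z(\omega_0)\ne0$, $f_0\in\Rs$ and $\X(f_0)\le\delta_0\ell$. Set $\eta:=\X(f_0)+\eps^2\ell^2$. Then, for every $t\in\bR$, we have $Z(\omega_t)\ne0$ and
\begin{equation}\label{eq:Q1}
 \X(f_t)+\bigl|\Theta'(t)-\Omega_m(r_0,c_\eps)\bigr|\le C\eta,\qquad
 \int|y|f_t\dd y\le C\Bigl(\eps+\frac\eta\ell\Bigr).
\end{equation}
Moreover, there is a point $b(t)$ with $|b(t)|\le C(\eps\eta^{1/2}+\eta/\ell)$ such that
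\begin{equation}\label{eq:Q2}
 \|f_t-f_0^*(\cdot-b(t))\|_1^2+\int\ln_+\frac{|y-b(t)|}{7R\eps}\,f_t\dd y\le C\eta .
\end{equation}
\end{theorem}

\subsection{Proof strategy}
\begin{enumerate}[label=\textup{Step~\arabic*.},leftmargin=*]
\item \emph{Kernel expansion.} Near $y=y'=0$, the kernel $\G$ equals $a_0\ln(1/|y-y'|)$ plus a constant, plus terms of first and second order. The kernel that governs $\Theta'$ has the same structure. It would in general contain a bounded term depending on the direction of $y-y'$, and the choice of $\beta$ removes that term.

\item \emph{Logarithmic tail estimate.} The deficit controls the $L^1$ distance to a round core, and also the circulation at each distance from the core.

\item \emph{Energy and velocity estimates.} The first-order terms are odd, so they vanish on a round core. In the energy there is one large first-order term, $a_1\ell y_1$, whose integral vanishes by \eqref{eq:centered}. Subtracting it produces a penalty $\ell\,T$ for distant vorticity. As a result, a conserved quantity is comparable to $\X$ up to $O(\eps^2\ell^2)$, as long as $\X\ll\ell$. The same estimates give $\Theta'$.

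\item \emph{Global propagation.} A first-exit argument shows that the condition $\X\ll\ell$ never fails.
\end{enumerate}

\section{Estimates for the helical kernel}\label{sec:kernel}

We first recall why \eqref{eq:euler} holds. The field $\mathbf u$ commutes with $\xi$, so the vorticity equation says that $\omega(t,R_{-x_3}x)$ is advected by $\mathbf u$. On the plane $x_3=0$, the function $\omega$ is therefore advected by
\[
 U=(u_1+x_2u_3,\ u_2-x_1u_3),
\]
and $(U_2,-U_1)$ is the horizontal part of $\mathbf u\times\xi$.

Put $X=(x,0)$ and $Y=(R_\alpha x',\alpha)$, so that $\partial_\alpha Y=\xi(Y)$. A unit point mass of $\omega$ at $x'$ induces the velocity
\begin{equation}\label{eq:BS}
 \mathbf u(X)=\frac1{4\pi}\int_\bR\frac{\xi(Y)\times(X-Y)}{s_\alpha^3}\dd\alpha .
\end{equation}
Since $(X-Y)\cdot\xi(X)=(X-Y)\cdot\xi(Y)$,
\[
 \frac{[\xi(Y)\times(X-Y)]\times\xi(X)}{s_\alpha^3}
 =\frac{(1+x\cdot R_\alpha x')(X-Y)}{s_\alpha^3}-\xi(Y)\,\partial_\alpha\frac1{s_\alpha}.
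\]
Integrate the last term by parts, using $\partial_\alpha\xi(Y)=-(R_\alpha x',0)$. This gives $(U_2,-U_1)=-\nabla_xG$, that is, $U=\nabla_x^\perp G$.

\begin{lemma}[Global bounds]\label{lem:global}
For $x\ne x'$,
\[
 |G(x,x')|\le C\br x^2\br{x'}^2+C\br x\br{x'}\ln_+\frac1{|x-x'|},\qquad
 |\nabla_xG(x,x')|\le\frac{C\br x^2\br{x'}}{|x-x'|}.
\]
\end{lemma}

\begin{proof}
We have $|x-x'|\le|R_{-\alpha}x-x'|+|x||\alpha|\le\br xs_\alpha$, and similarly with $\br{x'}$. Hence
\begin{equation}\label{eq:s}
 s_\alpha\ge\max\Bigl\{|\alpha|,\ \frac{|x-x'|}{\min\{\br x,\br{x'}\}}\Bigr\}.
\end{equation}
It follows that $\int_{-1}^1s_\alpha^{-1}\dd\alpha\le2+2\ln\br x+2\ln_+(1/|x-x'|)$. Since $|1+x\cdot R_\alpha x'|\le\br x\br{x'}$, this handles the range $|\alpha|\le1$ in \eqref{eq:G}.

For $|\alpha|\ge1$ we use
\[
 \Bigl|\frac1{s_\alpha}-\frac1{\br\alpha}\Bigr|\le\frac{1+(|x|+|x'|)^2}{|\alpha|^3},\qquad
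 \Bigl|\partial_\alpha\frac1{s_\alpha}\Bigr|\le\frac{|x||x'|+|\alpha|}{|\alpha|^3},
\]
and integrate the term $x\cdot R_\alpha x'/s_\alpha$ by parts. This shows that the improper integral converges, and proves the first bound.

By \eqref{eq:s}, the velocity \eqref{eq:BS} satisfies
\begin{equation}\label{eq:u}
 |\mathbf u|\le\frac{\br{x'}}{4\pi}\int_\bR\frac{\mathrm d\alpha}{s_\alpha^2}\le\frac{\br{x'}\min\{\br x,\br{x'}\}}{\pi|x-x'|}.
\end{equation}
The second bound follows from $|\nabla_xG|=|U|\le\br x|\mathbf u|$.
\end{proof}

\begin{remark}\label{rem:supp}
Let $\omega\ge0$. Integrate \eqref{eq:u} against $\omega$, splitting the integral at $|x-x'|=1/\br x$. This gives $|\mathbf u|\le C\br x(\|\omega\|_\infty+\int\br{x'}^2\omega\dd x')$. The radial components of $U$ and $\mathbf u$ agree, so the support of $\omega_t$ stays bounded on bounded time intervals.
\end{remark}

From now on, $\Delta:=y-y'$ and $\bn:=\Delta/|\Delta|$.

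\begin{lemma}[Structure near the diagonal]\label{lem:local}
There is $\rho_1>0$ such that, for $|y_1|\le\frac34y_*$ and $0<|\Delta|<\rho_1$,
\begin{equation}\label{eq:local}
 \G(y,y')=\Lambda(y,y')\ln\frac1d+W(y,y'),\qquad d^2=\Delta\cdot Q(y,y')\Delta .
\end{equation}
Here $\Lambda$ and $W$ are symmetric $C^3$ functions, and $Q$ is a smooth positive definite matrix. All three are invariant under simultaneous translations in $y_2$, and
\[
 \Lambda(y,y)=a,\qquad Q(y,y)=\diag\Bigl(\frac{\lambda^2}{r^2},\frac{r^2}{\lambda^2a^2}\Bigr).
\]
In particular, $Q(0,0)=a_0^{-1}I$.
\end{lemma}

\begin{proof}
We have $s_\alpha=0$ only if $\alpha=0$ and $x=x'$. After the integration by parts used above, the part of \eqref{eq:G} away from $\alpha=0$ can be differentiated under the integral sign. So this part is smooth, and so are the terms $j\ne0$ in $\G$ when $y'$ is close to $y$.

For $x=x'$, the function $\alpha\mapsto s_\alpha^2$ has a nondegenerate minimum at $0$, with second derivative $2a^2$. By the Morse lemma with parameters, for small $\alpha$ and $x'$ close to $x$,
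\[
 s_\alpha^2=d^2+v^2,\qquad d^2:=\min_\alpha s_\alpha^2 .
\]
Here $d^2$ is smooth and symmetric in $(x,x')$, and $v$ is a smooth coordinate replacing $\alpha$, with $\partial_\alpha v=a$ at $\alpha=0$, $x=x'$. Thus, up to a smooth function,
\begin{equation}\label{eq:morse}
 4\pi G=\int_{-1}^1\frac{g(v,x,x')}{\sqrt{d^2+v^2}}\dd v,\qquad g\text{ smooth},\quad g(0,x,x)=a .
\end{equation}

Only the even part of $g$ contributes. Write it as $\sum_{j\le4}g_j(x,x')v^{2j}+v^{10}\tilde g$, with $g_j$ and $\tilde g$ smooth. The integrals $I_j(z)=\int_{-1}^1v^{2j}(z+v^2)^{-1/2}\dd v$ satisfy
\[
 I_0=\ln\frac1z+2\ln\bigl(1+\sqrt{1+z}\bigr),\qquad I_j=\frac{\sqrt{1+z}}j-\frac{2j-1}{2j}\,zI_{j-1}.
\]
Hence $I_j$ is a multiple of $z^j\ln(1/z)$ plus a function smooth on $z\ge0$. The integral containing $v^{10}\tilde g$ is $C^3$ in $(z,x,x')$ up to $z=0$, by differentiation under the integral sign.

Setting $z=d^2$ gives the first formula in \eqref{eq:local}, with $\Lambda(y,y)=a$. The construction can be made rotation invariant. Since $\G$ and $d$ are symmetric, we may replace $\Lambda$ and $W$ by their symmetric parts.

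Finally, $d^2$ is nonnegative and vanishes on the diagonal. Taylor's formula therefore gives $d^2=\Delta\cdot Q\Delta$ with $Q$ smooth. To second order, $s_\alpha^2=(r-r')^2+r^2(\theta-\theta'-\alpha)^2+\alpha^2$. Its minimum in $\alpha$ is $(r-r')^2+r^2(\theta-\theta')^2/a^2$, which gives $Q(y,y)$.
\end{proof}

We write $H(r):=W(y,y)$. This function is the analogue of the Robin function, and it is computed in the appendix.

Call a kernel $F$ \emph{admissible} if, near $y=y'=0$,
\[
 F=\Lambda_F(y,y')\ln\frac1{|\Delta|}+\Phi_F(y,y',\bn),
\]
where
\begin{itemize}
\item $\Lambda_F$ and $\Phi_F$ have bounded derivatives up to order two in $(y,y')$;
\item $\Phi_F$ is even in $\bn$;
\item $\Phi_F^0:=\Phi_F(0,0,\bn)$ does not depend on $\bn$.
\end{itemize}
We denote by $\Lambda_F^0$ and $\Lambda_F^1(y,y')$ the constant and linear terms in the Taylor expansion of $\Lambda_F$ at the origin.

The phase is governed by the kernel $\V\G$, where
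\[
 \V:=V(y)\cdot\nabla_y+V(y')\cdot\nabla_{y'},\qquad V:=(-\partial_2\varphi,\partial_1\varphi).
\]

\begin{lemma}[The energy and velocity kernels]\label{lem:adm}
The kernel $\G$ is admissible, with $\Lambda_\G^0=a_0$ and $\Lambda_\G^1=a_1(y_1+y_1')/2$. The kernel $\V\G$ is admissible, with
\[
 \Lambda^0_{\V\G}=-a_1,\qquad
 \Phi^0_{\V\G}=-\lambda\Bigl(\frac{1+\ln a_0}{2a_0}+\frac{H'(r_0)}{r_0}\Bigr).
\]
Moreover, on $\Sigma\times\Sigma$,
\begin{equation}\label{eq:VG}
 |\V\G(y,y')|\le Ca^2a'^2+C\ln_+\frac1{\dist_\Sigma(y,y')}.
\end{equation}
\end{lemma}

\begin{proof}
For $\G$, take $\Phi_\G=W-\frac12\Lambda\ln(\bn\cdot Q\bn)$. The formula for $\Lambda^1_\G$ follows from the symmetry of $\Lambda$ and from $\Lambda(y,y)=a$.

Next, write $\V\Delta=V(y)-V(y')=N(y,y')\Delta$ with a smooth matrix $N$. Then
\begin{equation}\label{eq:VGloc}
 \V\G=(\V\Lambda)\ln\frac1d-\Lambda\,\V\ln d+\V W,\qquad
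 \V\ln d=\frac{\bn\cdot(\V Q)\bn+2\,\bn\cdot QN\bn}{2\,\bn\cdot Q\bn}.
\end{equation}
The last expression is smooth in $(y,y',\bn)$ and even in $\bn$.

By \eqref{eq:beta}, $V(0)=(-1,0)$ and $N(0,0)=\diag(-\beta,\beta)$. At the origin, $\V$ is thus minus the derivative in $y_1$ along the diagonal. Since $\partial_1(r^2)=\partial_1(a^2)=2\lambda$, we find there
\[
 \V\Lambda=-a_1,\qquad\V W=-\frac{\lambda H'(r_0)}{r_0},\qquad
 a_0\V Q=\diag\Bigl(\frac{2\lambda}{r_0^2},\ \frac{2\lambda}{a_0^2}-\frac{2\lambda}{r_0^2}\Bigr).
\]
Consequently, at the origin,
\[
 \V\ln d=\Bigl(\frac\lambda{r_0^2}-\beta\Bigr)n_1^2+\Bigl(\frac\lambda{a_0^2}-\frac\lambda{r_0^2}+\beta\Bigr)n_2^2=\frac\lambda{2a_0^2},
\]
by the choice of $\beta$. At the origin we also have $\ln(1/d)=\ln(1/|\Delta|)+\frac12\ln a_0$. This proves admissibility, with the stated constants.

To prove \eqref{eq:VG}, note that $V$ is supported in $|y_1|\le y_*/2$. If $\dist_\Sigma(y,y')$ is smaller than a suitable constant, then either $\V\G=0$ or \eqref{eq:VGloc} applies. Otherwise we use the gradient bound in Lemma~\ref{lem:global}.
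\end{proof}

\section{Logarithmic tail estimates}\label{sec:tail}

We shall repeatedly use the following bound. If $0\le g\le M\eps^{-2}$, then
\begin{equation}\label{eq:pot}
 \int\ln_+\frac\eps{|y-y'|}\,g(y')\dd y'\le C,\qquad
 \int\ln_+\frac1{|y-y'|}\,g(y')\dd y'\le\ell\|g\|_1+C .
\end{equation}
The same holds in the variable $x$ and on $\Sigma$. In particular, $\Pc(f^*)=\ell+O(1)$ for $f\in\Rs$.

We also use the inequality of Yan and Yao \cite[Theorem~1.1]{YY}, in the form recorded in \cite[Section~3]{CW}. If $f\ge0$ is bounded, compactly supported and nonzero, and $f^*$ vanishes outside $B_{R_*}(0)$, then
\begin{equation}\label{eq:YY}
 \D(f)\ge c\,R_*^{-2}\|f\|_1\|f\|_\infty^{-1}\min_b\|f-f^*(\cdot-b)\|_1^2,
\end{equation}
where $c>0$ is universal. The next lemma is a variant of the tail bounds in \cite{CW,Meyer} that does not require the deficit to be small.

\begin{lemma}[Choice of a center]\label{lem:center}
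Let $f\in\Rs$ and $\D=\D(f)$. Then
\begin{equation}\label{eq:pair}
 \iint\ln_+\frac{|\Delta|}{2R\eps}\,f(y)f(y')\dd y\dd y'\le\D,
\end{equation}
and there is a point $b$ such that
\begin{equation}\label{eq:center}
 \A:=\|f-f^*(\cdot-b)\|_1\le C\min\{1,\D^{1/2}\},\qquad
 \int\ln_+\frac{|y-b|}{7R\eps}\,f\dd y\le\D .
\end{equation}
For fixed $s\in(0,1]$ and $\eps$ small depending on $s$, it follows that
\begin{equation}\label{eq:tail}
 \int_{|y-b|\ge s}f\dd y\le\frac{2\D}\ell,\qquad
 \int_{20R\eps\le|y-b|\le s}|y-b|f\dd y\le\frac{2s\D}\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $J_s(f)=\iint_{|\Delta|<s}f(y)f(y')\dd y\dd y'$. By Fubini's theorem,
\[
 \D=\int_0^\infty\bigl(J_s(f^*)-J_s(f)\bigr)\frac{\mathrm ds}s .
\]
The integrand is nonnegative by the Riesz inequality \cite[Theorem~3.7]{LL}, and $J_s(f^*)=1$ for $s\ge2R\eps$. Keeping only this range of $s$ gives \eqref{eq:pair}.

By averaging, there is $b'$ with $\int\ln_+(|y-b'|/2R\eps)f\dd y\le\D$. If $\D$ is larger than a small constant, take $b=b'$ and use $\A\le2$.

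Otherwise, let $b$ be a minimizer in \eqref{eq:YY}, so that $\A\le C\D^{1/2}<\frac12$. Each of the balls $B_{R\eps}(b)$ and $B_{4R\eps}(b')$ then carries more than half of the mass, so $|b-b'|\le5R\eps$. Hence $|y-b|\ge7R\eps$ implies $|y-b'|\ge\frac27|y-b|$, and \eqref{eq:center} follows.

For \eqref{eq:tail}, note that $\ln(s/7R\eps)\ge\ell/2$ for small $\eps$, and that $u/\ln(u/7R\eps)$ is increasing for $u\ge20R\eps$.
\end{proof}

In the rest of this section and in Section~\ref{sec:energy}, we assume that
\begin{equation}\label{eq:hyp}
 f\in\Rs\text{ vanishes outside }S,\qquad f\text{ satisfies \eqref{eq:centered}},\qquad\X(f)\le\delta\ell .
\end{equation}
The parameters are chosen in the following order: first $\rho$ small, then $\delta$ small depending on $\rho$, then $\eps$ small depending on both. The constants $C$ are independent of $\rho$, $\delta$ and $\eps$ until $\rho$ and $\delta$ are fixed in Proposition~\ref{prop:energy}.

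We abbreviate $\D=\D(f)$ and $T=T(f)$, take $b$ and $\A$ from Lemma~\ref{lem:center}, and set
\[
 \tau:=\int_{S\setminus B}f\dd y,\qquad
 \nu:=f\mathbf 1_B-f^*(\cdot-b),\qquad
 \er:=\rho^{-1}\eps^2\ell^2+\rho\D+\delta\ell T .
\]
Note that $\tau\le T\le\delta$ and $\D\le\delta\ell$.

\begin{lemma}[Moments of a centered profile]\label{lem:moments}
Under \eqref{eq:hyp}, we have $\|\nu\|_1\le\A$ and
\begin{gather}
 \int_{|y|>\rho/2}f\dd y\le2\delta,\qquad\ell\tau\le\D,\label{eq:m0}\\
 \int_B|y-b|f\dd y\le C\Bigl(\eps+\frac{\rho\D}\ell\Bigr),\qquad
 \Bigl|\int_Byf\dd y\Bigr|\le CT+C\int_B|y|^2f\dd y,\label{eq:m1}\\
 |b|\le C\Bigl(\eps\A+\eps^2+\frac{\rho\D}\ell+T\Bigr),\label{eq:b}\\
 \ell\eps\A+\ell\int|y-b||\nu|\dd y+(1+\D)|b|+\ell\int_B|y|^2f\dd y\le C\er .\label{eq:m2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, both $B$ and $B_\rho(b)$ carry mass at least $1-2\delta$. Hence $|b|\le2\rho$ and $B\subset B_{3\rho}(b)$. Applying \eqref{eq:tail} with $s=3\rho$ gives the first bound in \eqref{eq:m1}, and also
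\begin{equation}\label{eq:second}
 \int_B|y|^2f\dd y\le2|b|^2+C\eps^2+C\rho^2\D/\ell .
\end{equation}
The second bound in \eqref{eq:m1} follows from \eqref{eq:centered}, because $|y_1|+|\varphi|\le Ca^2$ on $S$ and $|\varphi-y_2|\le C|y|^2$ on $B$.

Now $(1-\tau)b=\int_Byf\dd y-\int_B(y-b)f\dd y$. Insert \eqref{eq:m1} and \eqref{eq:second}. The term $C|b|^2\le2C\rho|b|$ can be absorbed when $\rho$ is small, and we obtain
\begin{equation}\label{eq:b0}
 |b|\le C\Bigl(T+\eps^2+\frac{\rho\D}\ell+\Bigl|\int_B(y-b)f\dd y\Bigr|\Bigr).
\end{equation}
In particular, $|b|\le C\delta\le\rho/4$. The first bound in \eqref{eq:m0} now follows from \eqref{eq:tail} with $s=\rho/4$. For the second, keep in \eqref{eq:pair} only the pairs with one point in $B_{\rho/2}(0)$ and the other outside $B$:
\[
 \D\ge2\tau(1-2\delta)\ln\frac\rho{4R\eps}\ge\ell\tau .
\]

Since $|b|\le\rho/4$, the function $f^*(\cdot-b)$ is supported in $B$. Hence $\|\nu\|_1\le\A$, and \eqref{eq:tail} gives
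\begin{equation}\label{eq:nu}
 \int|y-b||\nu|\dd y\le20R\eps\A+6\rho\D/\ell .
\end{equation}
As $f^*$ is radial, $\int_B(y-b)f\dd y=\int(y-b)\nu\dd y$. So \eqref{eq:b0} and \eqref{eq:nu} yield \eqref{eq:b}.

It remains to prove \eqref{eq:m2}. First, $\ell\eps\A\le C\ell\eps\D^{1/2}\le C\er$, which also bounds $\ell$ times the right-hand side of \eqref{eq:nu}. Next, \eqref{eq:b} gives $\delta\ell|b|\le C\er$. Since $1+\D\le2\delta\ell$ and $|b|\le C\delta$, both $(1+\D)|b|$ and $\ell|b|^2$ are at most $C\er$. We conclude with \eqref{eq:second}.
\end{proof}

\section{Energy and velocity estimates}\label{sec:energy}

We write $\iint_EF\,ff$ for $\iint_EF(y,y')f(y)f(y')\dd y\dd y'$, and set $\Oc:=(S\times S)\setminus(B\times B)$. On $S\times S$, the symbol $\Delta$ denotes the difference in $\bR^2$.

\begin{lemma}[Inner pairs]\label{lem:inner}
Assume \eqref{eq:hyp}, and let $F$ be $\G$ or $\V\G$. Then
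\[
 \Bigl|\iint_{B\times B}\Bigl(F-\Lambda_F^0\ln\frac1{|\Delta|}-\Phi_F^0-\ell\Lambda_F^1\Bigr)ff\Bigr|\le C\er .
\]
\end{lemma}

\begin{proof}
By Taylor's formula, the kernel in parentheses equals
\[
 F_1(y,y';\Delta)+O\Bigl((|y|^2+|y'|^2)\bigl(1+\ln_+\tfrac1{|\Delta|}\bigr)\Bigr),\qquad
 F_1:=\Lambda_F^1(y,y')\ln\frac\eps{|\Delta|}+\Phi_F^1(y,y',\bn).
\]
Here $\Phi^1_F$ is the linear Taylor term of $\Phi_F$. Thus $F_1$ is linear in $(y,y')$ and even in $\Delta$. By \eqref{eq:pot} and \eqref{eq:m2}, the remainder contributes at most $C\ell\int_B|y|^2f\dd y\le C\er$.

By linearity,
\[
 F_1(y,y';\Delta)=F_1(b,b;\Delta)+\tilde F,\qquad\tilde F:=F_1(y-b,y'-b;\Delta).
\]
By \eqref{eq:pot}, \eqref{eq:pair} and \eqref{eq:m2}, the first term contributes at most
\[
 C|b|\iint\Bigl(1+\Bigl|\ln\frac{|\Delta|}\eps\Bigr|\Bigr)ff\le C|b|(1+\D)\le C\er .
\]

Put $f_b:=f^*(\cdot-b)$. The kernel $\tilde F$ changes sign under $(y,y')\mapsto(2b-y,2b-y')$, so $\iint\tilde Ff_bf_b=0$. Furthermore,
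\[
 f\mathbf 1_B\otimes f\mathbf 1_B-f_b\otimes f_b=\nu\otimes f\mathbf 1_B+f_b\otimes\nu,
\]
and on $B\times B$,
\[
 |\tilde F|\le C(|y-b|+|y'-b|)\Bigl(\ell+\ln_+\frac\eps{|\Delta|}\Bigr).
\]
It therefore suffices to integrate this bound against $|\nu|(y)g(y')$, where $g$ is $f\mathbf 1_B$ or $f_b$.

In both cases $\int|y'-b|g\dd y'\le C(\eps+\rho\D/\ell)$, by \eqref{eq:m1}. So the part containing $\ell$ is at most
\[
 C\ell\int|y-b||\nu|\dd y+C\ell\A\Bigl(\eps+\frac{\rho\D}\ell\Bigr)\le C\er .
\]
In the other part we have $|y'-b|\le|y-b|+\eps$. By \eqref{eq:pot}, that part is at most $C\int(|y-b|+\eps)|\nu|\dd y\le C\er$.
\end{proof}

\begin{lemma}[Outer pairs]\label{lem:outer}
Under \eqref{eq:hyp},
\[
 \iint_\Oc\bigl(1+|\G|+\bigl|\ln|\Delta|\bigr|\bigr)ff\le C\delta\ell T,\qquad
 \iint_\Oc|\V\G|\,ff\le C\ell T .
\]
\end{lemma}

\begin{proof}
By symmetry, it suffices to fix $y\in S\setminus B$ and to bound the integrals in $y'$ by $C\delta\ell a^2$ and $C\ell a^2$, respectively. By \eqref{eq:a} and \eqref{eq:centered}, $\int a'^2f\dd y'=a_0^2$. The second bound thus follows from \eqref{eq:VG} and \eqref{eq:pot}.

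For the first, note that $a'\le2a$ whenever $|x-R_{2\pi j/m}x'|<1$. Lemma~\ref{lem:global} then gives
\[
 1+|\G|+\bigl|\ln|\Delta|\bigr|\le Ca^2a'^2+Ca^2\Bigl(\ln_+\frac1{|\Delta|}+\sum_{j=0}^{m-1}\ln_+\frac1{|x-R_{2\pi j/m}x'|}\Bigr).
\]
If $|y'|\le\rho/2$, the logarithms are bounded by a constant $C_\rho$. The region $|y'|>\rho/2$ has mass at most $2\delta$ by \eqref{eq:m0}. By \eqref{eq:pot}, the logarithms contribute at most $C\delta\ell+C$ there. The integral in $y'$ is therefore at most $a^2(C_\rho+C\delta\ell)$, and $C_\rho\le\delta\ell$ for small $\eps$.
\end{proof}

We now introduce the Lyapunov quantity
\[
 \Lc(f):=a_0\Pc(f^*)+\Phi_\G^0-\iint\G\,ff .
\]

\begin{proposition}[Conditional energy estimate]\label{prop:energy}
One can fix $\rho,\delta>0$ such that, for small $\eps$ and every $f$ satisfying \eqref{eq:hyp},
\[
 C^{-1}\X(f)-C\eps^2\ell^2\le\Lc(f)\le C\X(f)+C\eps^2\ell^2 .
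\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:adm}, \ref{lem:inner} and~\ref{lem:outer},
\[
 \iint\G\,ff=a_0\Pc(f)+\Phi_\G^0+\ell(1-\tau)\int_Ba_1y_1f\dd y+O(\er).
\]
By \eqref{eq:centered} and \eqref{eq:a},
\[
 \int_Ba_1y_1f\dd y=-\int_{S\setminus B}a_1y_1f\dd y=-\frac{T-a_0^2\tau}{2a_0}.
\]
Hence
\begin{equation}\label{eq:L}
 \Lc(f)=a_0\D+(1-\tau)\Bigl(\frac{\ell T}{2a_0}-\frac{a_0\ell\tau}2\Bigr)+O(\er).
\end{equation}
Since $\ell\tau\le\D$ and $\tau\le\frac12$, we obtain
\[
 \frac{a_0}2\D+\frac{\ell T}{4a_0}-C\er\le\Lc(f)\le a_0\D+\frac{\ell T}{2a_0}+C\er .
\]
The constant $C$ here is independent of $\rho$ and $\delta$. Choose $\rho$, and then $\delta$, so small that the preceding lemmas apply and that $C\rho\le a_0/4$ and $C\delta\le1/(8a_0)$. The terms $\rho\D$ and $\delta\ell T$ in $\er$ are then absorbed.
\end{proof}

From now on $\rho$ and $\delta$ are fixed, so that $\er\le C(\X(f)+\eps^2\ell^2)$. Define
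\begin{equation}\label{eq:Omega0}
 \Omega_*:=-\frac1{4\pi}\Bigl(\frac{\Pc(f^*)}{a_0}+\frac{1+\ln a_0}{2a_0}+\frac{H'(r_0)}{r_0}\Bigr),\qquad
 Z_f:=\int\chi(y_1)\cos\frac{my_2}\lambda\,f\dd y .
\end{equation}

\begin{proposition}[Conditional velocity estimate]\label{prop:speed}
Under \eqref{eq:hyp}, we have $Z_f\ge\frac12$ and
\[
 \Bigl|\frac1{4\pi\lambda Z_f}\iint\V\G\,ff-\Omega_*\Bigr|\le C\bigl(\X(f)+\eps^2\ell^2\bigr).
\]
\end{proposition}

\begin{proof}
Write $\kappa:=\X(f)+\eps^2\ell^2$. By \eqref{eq:m1} and \eqref{eq:m2},
\[
 \ell\Bigl|\iint_{B\times B}\Lambda^1_{\V\G}\,ff\Bigr|\le C\ell\Bigl|\int_Byf\dd y\Bigr|\le C\kappa .
\]
Lemmas~\ref{lem:adm}, \ref{lem:inner} and~\ref{lem:outer} therefore give
\[
 \iint\V\G\,ff=-a_1\Pc(f)+\Phi^0_{\V\G}+O(\kappa)=4\pi\lambda\Omega_*+O(\kappa),
\]
where we used $\Pc(f)=\Pc(f^*)-\D$.

On $B$ we have $\chi(y_1)\cos(my_2/\lambda)=1+\beta y_1+O(|y|^2)$. Since $\int_By_1f\dd y=O(T)$, it follows that
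\[
 |Z_f-1|\le CT+C\int_B|y|^2f\dd y .
\]
The right-hand side is at most $C(\delta+\rho^2)$, which we may assume to be less than $\frac12$. By \eqref{eq:m2}, it is also at most $C\kappa/\ell$. As $|\Omega_*|\le C\ell$, the claim follows.
\end{proof}

\section{Global persistence}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: conservation and continuity.}
By uniqueness, $\omega_t$ is $m$-fold symmetric for all $t$. The map $t\mapsto\omega_t$ is continuous in $L^1$. The functions $\omega_t$ are uniformly bounded, and their supports are bounded locally uniformly in $t$. Hence $Z(\omega_t)$ is continuous.

On any interval containing $0$ on which $Z(\omega_t)\ne0$, the functions $\Theta(t)$ and $\X(f_t)$ are continuous as well. On such an interval $f_t$ is centered, belongs to $\Rs$, and satisfies $f_t^*=f_0^*$. Since $\iint\G\,f_tf_t$ is $2\pi/m$ times the energy in \eqref{eq:cons}, we have $\Lc(f_t)=\Lc(f_0)$.

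\medskip\noindent\textbf{Step 2: exclude a first exit.}
Take $\delta_0<\delta$. Let $t_*\in(0,\infty]$ be the supremum of the times $t_1$ such that $Z(\omega_t)\ne0$ and $\X(f_t)<\delta\ell$ on $[0,t_1)$. For $t<t_*$, Proposition~\ref{prop:energy} applies at the times $0$ and $t$, and gives
\begin{equation}\label{eq:prop}
 \X(f_t)\le C_0\bigl(\X(f_0)+\eps^2\ell^2\bigr).
\end{equation}
Choose $\delta_0$ and $\eps_0$ so small that the right-hand side is at most $\delta\ell/2$. By Proposition~\ref{prop:speed}, we also have $|Z(\omega_t)|=Z_{f_t}\ge\frac12$ for $t<t_*$.

If $t_*$ were finite, both bounds would hold at $t_*$ by continuity. The defining conditions would then persist beyond $t_*$, a contradiction. Thus $t_*=\infty$. The same argument applies to negative times, so \eqref{eq:hyp} and \eqref{eq:prop} hold for all $t\in\bR$.

\medskip\noindent\textbf{Step 3: the angular velocity.}
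By the weak form of \eqref{eq:euler}, $Z(\omega_t)$ is a $C^1$ function of $t$, and
\[
 \Theta'=\frac{\operatorname{Im}(e^{-im\Theta}Z')}{m|Z|}
 =\frac1{\lambda Z_{f_t}}\int\nabla\varphi\cdot\nabla^\perp\psi\,f_t\dd y .
\]
Here $\psi$ is written in the frame \eqref{eq:profile}. We have $\nabla\varphi\cdot\nabla^\perp\psi=V\cdot\nabla\psi$. The resulting double integral converges absolutely, and symmetrizing it in $y$ and $y'$ gives
\begin{equation}\label{eq:phase}
 \Theta'=\frac1{4\pi\lambda Z_{f_t}}\iint\V\G\,f_tf_t .
\end{equation}
Proposition~\ref{prop:speed} and \eqref{eq:prop} yield $|\Theta'-\Omega_*|\le C\eta$. By Lemma~\ref{lem:cut} below, $\Omega_*=\Omega_m(r_0,c_\eps)+O(\eps^2)$. This proves the first bound in \eqref{eq:Q1}.

\medskip\noindent\textbf{Step 4: shape and position.}
Let $b(t)$ be the center of $f_t$ given by Lemma~\ref{lem:center}. Then \eqref{eq:Q2} follows from \eqref{eq:center}, and the bound for $|b(t)|$ follows from \eqref{eq:b}. Finally,
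\[
 \int|y|f_t\dd y\le|b(t)|+\int_B|y-b(t)|f_t\dd y+CT(f_t)\le C\Bigl(\eps+\frac\eta\ell\Bigr),
\]
by \eqref{eq:m1}, \eqref{eq:b} and $\A\le2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two}]
For the data \eqref{eq:data}, we have $|r_0-|x_\eps||\le R\eps$ and $Z(\omega_0)=e^{im\arg x_\eps}+O(\eps)$. So we can take $\Theta(0)=\arg x_\eps+O(\eps)$. Then $f_0\in\Rs$ is supported in $B_{C\eps}(0)$. Hence $T(f_0)=0$ and $\Pc(f_0)\ge\ell-C$, so that
\[
 \X(f_0)=\D(f_0)\le C\le\delta_0\ell
\]
for small $\eps$. Theorem~\ref{thm:main} therefore applies, with the interval $[r_-/2,2r_+]$ in place of $[r_-,r_+]$.

In the coordinates \eqref{eq:profile}, $\dist(x,\Gamma(\Theta))\le|r-r_0|+r_0|y_2|/\lambda\le C|y|$. Thus \eqref{eq:Q1} and \eqref{eq:Q2} give Theorem~\ref{thm:two}. Theorem~\ref{thm:one} follows because $\eta\le C$ and $\Omega_*=-\ell/(4\pi a_0)+O(1)$.
\end{proof}

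\section{Further discussion}\label{sec:disc}

\subsection{The dependence on the deficit is sharp}
For the data \eqref{eq:data}, the profile $f_0$ is supported in $B_{C\eps}(0)$. Lemma~\ref{lem:adm} then gives $\iint\V\G\,f_0f_0=-a_1\Pc(f_0)+\Phi^0_{\V\G}+O(\eps\ell)$. By \eqref{eq:phase},
\[
 \Theta'(0)=\Omega_m(r_0,c_\eps)+\frac{\D(f_0)}{4\pi a_0}+O(\eps\ell).
\]
So the term $\D(f_0)$ in \eqref{eq:main-speed} cannot be replaced by anything of smaller order.

\subsection{The corrected phase}
With any other value of $\beta$, the kernel $\V\G$ would contain a multiple of $n_1^2-n_2^2$. This term detects the ellipticity of the core, and \eqref{eq:YY} bounds its contribution only by $\D^{1/2}$. The term $\beta y_1y_2$ in $\varphi$ removes it, and improves the error in the speed from $O(\eps\ell)$ to $O(\eps^2\ell^2)$ for round data. A similar correction of moments is used by Zbarsky \cite{Zb} for expanding planar configurations.

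\subsection{The role of curvature and symmetry}
The term $\ell T$ in \eqref{eq:L} arises because the length of one turn of a helix increases with its radius. For straight filaments the coefficient of the logarithm is constant, and this term is absent. The argument therefore says nothing about co-rotating planar vortices.

The symmetry assumptions are also essential to the proof. Helical vortices are known to be linearly unstable to perturbations that break these symmetries \cite{Widnall,Okulov}, and we make no claim about such perturbations.

\appendix
\section{Identification of the cut-off}

\begin{lemma}\label{lem:cut}
Let $f^*=f_0^*$ in \eqref{eq:Omega0}, with $f_0\in\Rs$. Then $\Omega_*=\Omega_m(r_0,c_\eps)+O(\eps^2)$.
\end{lemma}

\begin{proof}
Write $a=\br r$, $\gamma=\alpha+\vartheta$ and $s^2=2r^2(1-\cos\gamma)+\alpha^2$. Set
\[
 k(r,\alpha,\vartheta):=\frac{1+r^2\cos\gamma}s-\frac1{\br\alpha}.
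\]
Direct differentiation gives
\begin{equation}\label{eq:k}
 -\frac1{2r}\partial_rk=-\frac{\cos\gamma}s+\frac{(1+r^2\cos\gamma)(1-\cos\gamma)}{s^3}
 =K(r,\alpha,\vartheta)-\partial_\alpha\frac{\sin\gamma}s .
\end{equation}
The integrals of these functions converge at infinity, locally uniformly in $r$.

Decompose $H=H_0+\sum_{j=1}^{m-1}H_j$ according to the terms of $\G$. For $j\ge1$ we have $H_j=\frac12\int_\bR k(r,\alpha,2\pi j/m)\dd\alpha$. By \eqref{eq:k},
\begin{equation}\label{eq:Hj}
 -\frac{H_j'(r)}r=\int_\bR K\Bigl(r,\alpha,\frac{2\pi j}m\Bigr)\dd\alpha .
\end{equation}

To compute $H_0$, fix a small $\sigma>0$ and let $x'\to x$ in \eqref{eq:G}. The range $|\alpha|>\sigma$ contributes $\int_{|\alpha|>\sigma}k(r,\alpha,0)\dd\alpha+o(1)$ to $4\pi G$. In the coordinate $v$ of \eqref{eq:morse}, the endpoints of the range $|\alpha|<\sigma$ tend to $\pm a\sigma(1+O(\sigma^2))$. So that range contributes $2a\ln(2a\sigma/d)+O(\sigma)+o(1)$. Comparing with \eqref{eq:local}, we obtain
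\[
 H_0(r)=\lim_{\sigma\to0}\Bigl(\frac12\int_{|\alpha|>\sigma}k(r,\alpha,0)\dd\alpha+a\ln(2a\sigma)\Bigr).
\]
The convergence is locally $C^1$ in $r$, because $k(r,\alpha,0)-a/|\alpha|$ and its derivative in $r$ are bounded near $\alpha=0$.

Let $I(\sigma):=\int_{|\alpha|>\sigma}K(r,\alpha,0)\dd\alpha$. When $\vartheta=0$, the last term in \eqref{eq:k} integrates over $|\alpha|>\sigma$ to $2\sin\sigma/s|_{\alpha=\sigma}$, which tends to $2/a$. Since $\partial_ra=r/a$, we get
\[
 -\frac{H_0'(r)}r=\lim_{\sigma\to0}\Bigl(I(\sigma)+\frac{1-\ln(2a\sigma)}a\Bigr).
\]
Take $r=r_0$, and insert this formula and \eqref{eq:Hj} into \eqref{eq:Omega0}. With
\[
 \sigma_*:=\frac{\sqrt e}{2a_0^{3/2}}\,e^{-\Pc(f_0^*)}=\frac{c_\eps}{a_0},
\]
the result is
\[
 4\pi\Omega_*=\lim_{\sigma\to0}\Bigl(I(\sigma)-\frac1{a_0}\ln\frac\sigma{\sigma_*}\Bigr)
 +\sum_{j=1}^{m-1}\int_\bR K\Bigl(r_0,\alpha,\frac{2\pi j}m\Bigr)\dd\alpha .
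\]
Finally, $K(r_0,\alpha,0)=-1/(2a_0|\alpha|)+O(|\alpha|)$ near $\alpha=0$. The limit therefore equals $I(\sigma_*)+O(\sigma_*^2)$. Since $\sigma_*\le C\eps$, comparison with \eqref{eq:Omega} completes the proof.
\end{proof}

\end{document}
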